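\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[$\Z/2$-Betti numbers by induction on the rank]{Bundles over a real curve: $\Z/2$-Betti numbers by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the recursive formula of Baird and Liu--Schaffhauser for the $\Z/2$-Betti numbers of moduli spaces of bundles over a real curve. The main step is to find the Poincar\'e series of the classifying space of the real gauge group. We do this by equipping a bundle with a holomorphic section and stratifying by the zeros of the section. The stratification is perfect for the same reason as the Harder--Narasimhan stratification, and it lowers the rank by one.
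\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Sigma$ be a closed connected Riemann surface of genus $g$, and let $\sigma$ be an anti-holomorphic involution whose fixed set $\Sigma^\sigma$ consists of $a\geq 0$ circles. A smooth complex vector bundle $E\to\Sigma$ with an antilinear lift $\tau$ of $\sigma$ is called \emph{real} if $\tau^2=1$ and \emph{quaternionic} if $\tau^2=-1$. These bundles were classified by Biswas, Huisman and Hurtubise.

\begin{thm}[{\cite[Propositions 4.1 and 4.2]{BHH}}]\label{class}
A smooth real bundle is determined by its rank $r\geq1$, its degree $d$ and the class $w_1(E^\tau)\in H^1(\Sigma^\sigma;\Z/2)$. The only constraint on these is $d\equiv w_1(E^\tau)[\Sigma^\sigma] \pmod 2$. The rank and degree of a quaternionic bundle satisfy $d\equiv r(g-1)\pmod 2$.
\end{thm}

Write $C(E)$ for the affine space of holomorphic structures compatible with $\tau$, and $C_{ss}(E)$ for the semistable ones. Let $\G(E)$ be the group of complex linear automorphisms commuting with $\tau$. It retracts onto its unitary subgroup, so both groups have the same classifying space. When $\gcd(r,d)=1$, the quotients
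$$M(E)=C_{ss}(E)/\G(E)$$
are the components of the real locus of the moduli space of stable bundles of rank $r$ and degree $d$ \cite{BHH,Sch}.

A \emph{Harder--Narasimhan type} for $E$ is a sequence $\lambda=(E_1,\dots,E_k)$ of isomorphism classes of smooth bundles, real or quaternionic according as $E$ is, such that $\bigoplus E_i\cong E$ and the ranks and degrees satisfy $d_1/r_1>\dots>d_k/r_k$. We omit types for which some $C_{ss}(E_i)$ is empty, and we put
$$d_\lambda=\sum_{i<j}\big(d_ir_j-d_jr_i+r_ir_j(g-1)\big).$$
All cohomology of spaces has $\Z/2$ coefficients unless stated otherwise. We write $P_t$ and $P_t^G$ for the ordinary and equivariant Poincar\'e series. Our aim is a new proof of the following theorem of Baird \cite{B14}, found independently by Liu and Schaffhauser \cite{LS}.

\begin{thm}\label{main}
Let $E$ be a real or quaternionic bundle of rank $r$ and degree $d$.
\begin{enumerate}
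\item[(a)] The Harder--Narasimhan stratification of $C(E)$ is $\G(E)$-equivariantly perfect, and
$$P_t(B\G(E))=\sum_{\lambda}t^{d_\lambda}\prod_{i=1}^kP_t^{\G(E_i)}(C_{ss}(E_i)).$$
\item[(b)] If $E$ is real, then $P_t(B\G(E))$ equals
$$Q_r:=\frac{1-t^{2r}}{(1+t^r)^a}\prod_{k=1}^r\frac{(1+t^k)^{2a}(1+t^{2k-1})^{g+1-a}}{(1-t^{2k})^2}.$$
\item[(c)] If $\gcd(r,d)=1$, then
$$P_t(M(E))=(1-t)\,P_t^{\G(E)}(C_{ss}(E)).$$
If moreover $E$ is quaternionic, then $M(E)\cong M(E\otimes\det E)$, and $E\otimes\det E$ is a real bundle of coprime rank and degree.
\end{enumerate}
\end{thm}

The term $\lambda=(E)$ in (a) is $P_t^{\G(E)}(C_{ss}(E))$, and the other terms involve only smaller ranks. So the theorem determines the Betti numbers of every component recursively.

\subsection{The Atiyah--Bott argument with a section}
Most of the work in \cite{B14} and \cite{LS} goes into part (b). We obtain (b) by running the Atiyah--Bott argument for (a) a second time, on the space $N(E)$ of pairs consisting of a holomorphic structure and a nonzero real holomorphic section $s$.

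This space is acyclic in a range that grows with $d$, so its equivariant cohomology approximates $H^*(B\G(E))$. The section $s$ generates a line subbundle $\cO(D)$, where $D$ is its divisor of zeros, and the quotient has rank $r-1$. The pairs with $\deg D=n$ form a stratum of codimension $(r-1)n$. On a split pair $\cO(D)\oplus E'$, the automorphism $(1,-1)$ fixes $s$ and reverses all directions normal to the stratum. This makes the stratification perfect, and gives
\begin{equation}\label{idea}
P_t(B\G(E))=\zeta(t^{r-1})\,Q_{r-1},\qquad \zeta(q):=\sum_{n\geq0}P_t(\Div_n)\,q^n,
\end{equation}
where $\Div_n$ is the manifold of real effective divisors of degree $n$. The series $\zeta$ is found by counting cells of $\Sigma/\sigma$.

\subsection{Summary}
In \S\ref{sHN} and \S\ref{sperf} we prove (a), by a criterion that applies to both stratifications. We compute $\zeta$ in \S\ref{sdiv}, prove (b) in \S\ref{sgauge}, and prove (c) in \S\ref{smod}.

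Baird proves (b) with real loop groups and two Eilenberg--Moore spectral sequences. The collapse of the second requires stabilization in the rank, Hopf algebras and a separate calculation in genus zero. Liu and Schaffhauser use a fibration whose fibre is a component of $\Omega U_r$. They control the fibre with the Stiefel--Whitney classes of the index bundle, and the base with further Serre spectral sequences, which do not collapse in general. They also compute the series for all quaternionic gauge groups and solve the recursion; we do not pursue these extensions. Dal Molin and Neumann \cite{DN} build on both papers to study the ring structure for dividing curves. The proof below needs no cohomology of loop spaces or Lie groups, no Bott periodicity and no spectral sequence differentials, and it treats all real curves at once.

Several of our ideas come from elsewhere. The framework and the arguments of \S\ref{sHN} and \S\ref{sperf} are those of Atiyah and Bott \cite{AB}, adapted to real curves in \cite{B14,LS}. Lemma \ref{euler} is a variant of \cite[Proposition 13.4]{AB} and of its mod $2$ versions \cite{GH,B14}; multiplying by a central element, a familiar device for stacks, avoids the reduction to a torus. Induction on the rank by means of a nonzero vector is the classical way to prove Siegel's mass formula for $SL_r$ \cite{W}. Over $\C$, Bifet, Ghione and Letizia \cite{BGL} reduced the analogous calculation to symmetric products using Quot schemes. Spaces of pairs were studied in \cite{BD,T}. The Betti numbers of $\Div_n$ are due to Baird \cite{B16}, who related them to a zeta function in \cite{B25}; we rederive them with a cell filtration in the style of \cite{KS}. Our contribution is the direct proof of \eqref{idea} from a perfect stratification of the space of real pairs.

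\medskip
\noindent\textbf{Notation:} We write $X_{hG}=EG\times_GX$. As in \cite[\S14]{AB}, sections, subbundles and gauge transformations have Sobolev class $L^2_\ell$ for a fixed $\ell\geq2$, and holomorphic structures $A$, with operators $\db_A$, have class $L^2_{\ell-1}$. All of these, and all isomorphisms, are compatible with $\tau$ unless stated otherwise. A \emph{stratification} of a $G$-manifold is a partition into invariant submanifolds $S_0,S_1,\dots$ of finite codimensions $c_0,c_1,\dots$, such that each $S_0\cup\dots\cup S_j$ is open and only finitely many $c_j$ lie below any given bound.

\section{The Harder--Narasimhan stratification}\label{sHN}

\subsection{Filtrations}
Fix a splitting $E=E_1\oplus\dots\oplus E_k$, and let $F_0$ be the filtration $E_1\subset E_1\oplus E_2\subset\cdots$. Put
$$H=\prod_i\G(E_i),\qquad W=\bigoplus_{i<j}\Omega^{0,1}(\Hom(E_j,E_i))^\tau.$$
The holomorphic structures preserving $F_0$ form the space $\prod_iC(E_i)\times W$. Let $\mathcal F$ be the space of filtrations of $E$ with successive quotients isomorphic to $E_1,\dots,E_k$. The next lemma is the argument of \cite[Proposition 7.12]{AB}.

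\begin{lem}\label{split}
The set $\mathcal F$ is open in the space of all filtrations. Suppose that a $\G(E)$-space $S$ has a continuous equivariant map to $\mathcal F$, whose fibre over $F_0$ is, as an $H$-space, a product $Z\times W$. Then the inclusion of $Z=Z\times0$ induces a weak equivalence $Z_{hH}\to S_{h\G(E)}$.
\end{lem}

\begin{proof}
Choose a $\tau$-invariant Hermitian metric making the $E_i$ orthogonal. It splits every filtration $F$, with orthogonal projections $\pi_i^F$, so $\G(E)$ acts transitively on $\mathcal F$. For $F$ near $F_0$, the endomorphism $\sum_i\pi_i^F\pi_i^{F_0}$ is invertible and carries $F_0$ to $F$. Hence $\mathcal F$ is open and the orbit map $\G(E)\to\mathcal F$ has local sections. It follows that $S\cong\G(E)\times_P(Z\times W)$, where $P$ is the stabilizer of $F_0$. Scaling the off-diagonal blocks retracts $P$ onto $H$, and $W$ is a vector space. Thus
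$$S_{h\G(E)}\simeq(Z\times W)_{hP}\simeq(Z\times W)_{hH}\simeq Z_{hH}.\qedhere$$
\end{proof}

\subsection{The strata}
Ignore $\tau$ for a moment. We quote the following from \cite[\S\S7, 14, 15]{AB}. The ranks and degrees of the Harder--Narasimhan quotients define a stratification of the space of all holomorphic structures by complex submanifolds. The Harder--Narasimhan filtration varies continuously along each stratum. At a direct sum of semistable bundles $E_i$ of decreasing slopes, the normal space to the stratum is naturally $\bigoplus_{i<j}H^1(\Sigma,\Hom(E_i,E_j))$, which has dimension $d_\lambda$.

\begin{prop}\label{HN}
The space $C(E)$ has a stratification by submanifolds $C_\lambda$ of codimension $d_\lambda$, indexed by the types $\lambda=(E_1,\dots,E_k)$. For $Z=\prod_iC_{ss}(E_i)$ and $H=\prod_i\G(E_i)$, the map $Z_{hH}\to(C_\lambda)_{h\G(E)}$ is a weak equivalence. Over $Z$ the normal bundle of $C_\lambda$ is
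\begin{equation}\label{normal}
\bigoplus_{i<j}H^1(\Sigma,\Hom(E_i,E_j))^\tau .
\end{equation}
\end{prop}

\begin{proof}
Conjugation by $\tau$ is an anti-holomorphic involution of the space of all holomorphic structures. It preserves each stratum and has fixed set $C(E)$. The fixed sets of the strata therefore stratify $C(E)$, and their normal spaces are the fixed parts of the complex normal spaces.

At a point of $C(E)$ the Harder--Narasimhan filtration is $\tau$-invariant, by uniqueness. By continuity and Lemma \ref{split}, the smooth types of its quotients are locally constant along a stratum. So the fixed set of each stratum is a finite union of open and closed pieces $C_\lambda$. The filtration defines a map $C_\lambda\to\mathcal F$ with fibre $Z\times W$ over $F_0$, and Lemma \ref{split} applies.
\end{proof}

\section{Equivariant perfection}\label{sperf}

\begin{lem}\label{euler}
Let $H$ be a topological group and $\nu$ an equivariant $\R^n$-bundle over an $H$-space $Z$. Suppose that a central element $\epsilon\in H$ with $\epsilon^2=1$ fixes $Z$ pointwise and acts on $\nu$ as $-1$. Then multiplication by the equivariant Euler class $w_n(\nu)$ is injective on $H^*_H(Z)$.
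\end{lem}

\begin{proof}
The homomorphism $H\times\Z/2\to H$, $(h,i)\mapsto h\epsilon^i$, induces a map $\mu:Z_{hH}\times\R P^\infty\to Z_{hH}$, and hence a ring homomorphism
$$\mu^*:H_H^*(Z)\to H^*_H(Z)[x].$$
Setting $x=0$ gives back the identity, so $\mu^*$ is injective. The bundle $\mu^*\nu$ is $\nu$ tensored with the tautological line bundle. Therefore
$$\mu^*w_n(\nu)=x^n+w_1(\nu)x^{n-1}+\dots+w_n(\nu),$$
and a monic polynomial is not a zero divisor.
\end{proof}

\begin{prop}\label{criterion}
Let $S_0,S_1,\dots$ be a stratification of a $\G(E)$-manifold $X$. Suppose that for each $j$ there are a subgroup $H_j\subset\G(E)$ and an $H_j$-invariant subspace $Z_j\subset S_j$ such that
\begin{enumerate}
\item[(i)] $(Z_j)_{hH_j}\to(S_j)_{h\G(E)}$ is a weak equivalence, and
\item[(ii)] over $Z_j$, the normal bundle of $S_j$ is a direct sum of $H_j$-bundles, each satisfying the hypothesis of Lemma \ref{euler}.
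\end{enumerate}
Then the stratification is equivariantly perfect, and
$$P_t^{\G(E)}(X)=\sum_jt^{c_j}P_t^{H_j}(Z_j).$$
\end{prop}

\begin{proof}
This is the self-completion argument of \cite[\S1]{AB}. Put $X_j=S_0\cup\dots\cup S_j$ and consider the Thom--Gysin sequence
$$\cdots\to H^{i-c_j}_{\G(E)}(S_j)\to H^i_{\G(E)}(X_j)\to H^i_{\G(E)}(X_{j-1})\to\cdots.$$
The first map, followed by restriction to $S_j$, is multiplication by the Euler class of the normal bundle. This is injective by (i), (ii) and Lemma \ref{euler}. So the sequence breaks into short exact sequences. Only finitely many strata contribute in each degree, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
In Proposition \ref{HN}, the element $-1\in\G(E_i)$ is central in $H$, fixes $Z$ pointwise, and acts as $-1$ on the $(i,j)$ summand of \eqref{normal}. Apply Proposition \ref{criterion} to the contractible space $C(E)$, and then the K\"unneth formula in homology to $Z_{hH}$.
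\end{proof}

\section{Real divisors}\label{sdiv}

Let $\Div_n=(\Sym^n\Sigma)^\sigma$. As the real locus of a compact complex manifold, it is a closed $n$-manifold, possibly empty or disconnected.

\begin{prop}\label{zeta}
The series $\zeta(q)=\sum_nP_t(\Div_n)q^n$ is given by
$$\zeta(q)=\frac{(1+q)^a(1+tq)^a(1+tq^2)^{g+1-a}}{(1-q^2)(1-t^2q^2)}.$$
\end{prop}

For a locally closed invariant subset $U\subset\Sigma$, let $\Div_n(U)$ consist of the divisors in $\Div_n$ supported in $U$. Put
$$\zeta_U=\sum_{n,i}\dim H^i_c(\Div_n(U))\,t^iq^n,$$
where $H_c^*$ is Alexander--Spanier cohomology with compact supports. Thus $\zeta_\Sigma=\zeta$.

\begin{lem}\label{attach}
Let $Y'\subset Y$ be closed invariant subsets of $\Sigma$, and let $U=Y\setminus Y'$. If $H_c^*(\Div_k(U))\to H_c^*(\Div_k(Y))$ is injective for all $k$, then $\zeta_Y=\zeta_U\,\zeta_{Y'}$.
\end{lem}

\begin{proof}
Let $F_k\subset\Div_n(Y)$ be the compact set of divisors whose part in $U$ has degree at most $k$. Addition of divisors is a map of compact spaces
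$$\Div_k(Y)\times\Div_{n-k}(Y')\to F_k.$$
The preimage of $F_k\setminus F_{k-1}$ is $\Div_k(U)\times\Div_{n-k}(Y')$. There the map is a proper bijection, hence a homeomorphism. By the hypothesis and the K\"unneth formula, the composite
$$H^*_c(F_k\setminus F_{k-1})\to H_c^*(F_k)\to H_c^*(\Div_k(Y)\times\Div_{n-k}(Y'))$$
is injective. So the long exact sequence of $(F_k,F_{k-1})$ breaks into short exact sequences. Now sum over $k$ and $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zeta}]
The surface $\Sigma/\sigma$ has $a$ boundary circles and Euler characteristic $1-g$. Capping the circles gives a closed surface, which has a cell structure with one vertex $b$, one $2$-cell and $g+1-a$ loops. Take the caps inside the $2$-cell, and join $b$ to each boundary circle by an arc. This builds $\Sigma/\sigma$ in the following order: the vertex $b$; the $a$ arcs with their far endpoints; the rest of the $a$ boundary circles; the $g+1-a$ loops; one open disc. The table lists the preimage $U\subset\Sigma$ of each new piece. In rows 1, 4 and 5, the space $\Div_k(U)$ is empty for odd $k$.
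$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|c|}
\hline
U&\text{number}&\Div_k(U)&\zeta_U\\ \hline
\text{two points, exchanged}&1&\text{point}&(1-q^2)^{-1}\\
\text{open interval, reflected}&a&\Sym^{\lfloor k/2\rfloor}[0,\infty)&1+q\\
\text{open interval, fixed}&a&\Sym^k\R&1+tq\\
\text{two open intervals, exchanged}&g+1-a&\Sym^{k/2}\R&1+tq^2\\
\text{two open discs, exchanged}&1&\Sym^{k/2}\C&(1-t^2q^2)^{-1}\\ \hline
\end{array}$$
The last column follows from $H_c^*([0,\infty))=0$ and the homeomorphisms
$$\Sym^m[0,\infty)\cong[0,\infty)^m,\quad \Sym^m\R\cong\R\times[0,\infty)^{m-1},\quad \Sym^m\C\cong\C^m\qquad(m\geq1).$$

It remains to check the hypothesis of Lemma \ref{attach} when $U$ is added to form $Y$. Whenever $\Div_k(U)$ has nonzero cohomology, it is a cell $\R^j$, and it is an open subset of a closed $j$-manifold $T\subset\Div_k(Y)$. For $j=0$, take $T$ to be the point itself. In row 3, take the real circle. In row 4, take the circle of divisors $y+\sigma y$ with $y$ lying over the loop. In row 5, take all of $\Div_k$. With $\Z/2$ coefficients the map $H_c^j(\R^j)\to H^j(T)$ is injective, and it factors through $H_c^j(\Div_k(Y))$. So $\zeta$ is the product of the listed factors.
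\end{proof}

\section{Real gauge groups}\label{sgauge}

In this section all bundles are real. We prove Theorem \ref{main}(b) by induction on $r$. The definition of $Q_r$ and Proposition \ref{zeta} give
\begin{equation}\label{Qrec}
Q_1=\frac{(1+t)^g}{1-t},\qquad
\frac{Q_r}{Q_{r-1}}=\frac{(1+t^{r-1})^a(1+t^r)^a(1+t^{2r-1})^{g+1-a}}{(1-t^{2r-2})(1-t^{2r})}=\zeta(t^{r-1}).
\end{equation}

\subsection{Rank one}
The gauge group of any real line bundle is
$$\G_1=\{f:\Sigma\to\C^*\mid f\circ\sigma=\bar f\}.$$

\begin{lem}\label{rankone}
The identity component of $\G_1$ is contractible, and $\pi_0\G_1\cong\{\pm1\}\times\Z^g$, where the first factor is represented by the constants $\pm1$. In particular $P_t(B\G_1)=Q_1$.
\end{lem}

\begin{proof}
Let $V$ be the vector space of functions $h:\Sigma\to\C$ with $h\circ\sigma=\bar h$. The exponential map identifies $V$ with the identity component, and $-1\notin\exp V$. Consider the homomorphism $\G_1\to H^1(\Sigma;\Z)$ taking $f$ to its homotopy class. An element of the kernel has a logarithm $h$, and $\overline{h\circ\sigma}=h+2\pi im$ for some integer $m$. Then $h+\pi im\in V$. So the kernel is $\pm\exp V$.

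The image lies in $\Lambda=\{c\mid\sigma^*c=-c\}$. This lattice has rank $g$, because $\sigma$ reverses the intersection form. The image contains $2\Lambda$: if $f:\Sigma\to\C^*$ represents $c\in\Lambda$, then $f\cdot\overline{f\circ\sigma}\in\G_1$ represents $2c$. Thus $\pi_0\G_1$ is an abelian extension of $\Z^g$ by $\{\pm1\}$. It splits, and $B\G_1\simeq\R P^\infty\times(S^1)^g$.
\end{proof}

\subsection{The space of pairs}
Put $\chi=d+r(1-g)$. By Riemann--Roch, this is the real index of $\db_A$ on $\tau$-invariant sections. Define
$$N(E)=\{(A,s)\mid A\in C(E),\ s\in\Omega^0(E)^\tau,\ s\neq0,\ \db_As=0\}.$$

\begin{lem}\label{pairs}
\begin{enumerate}
\item[(i)] $N(E)$ is a Hilbert manifold, and its projection to $C(E)$ is Fredholm of index $\chi$.
\item[(ii)] The projection is proper on the subspace $\|s\|=1$.
\item[(iii)] $H^i_{\G(E)}(N(E))\cong H^i(B\G(E))$ for $i<\chi-1$.
\end{enumerate}
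\end{lem}

\begin{proof}
(i) The linearization of the equation is $(\alpha,\dot s)\mapsto\alpha s+\db_A\dot s$. Its image is closed, since it contains the image of $\db_A$. Ignoring $\tau$, a functional that kills the image is a holomorphic section of $K_\Sigma\otimes E^*$ which vanishes wherever $s$ does not. Such a section is zero. So the linearization is onto, and it remains onto on $\tau$-invariant parts. The differential of the projection has the same kernel and cokernel as $\db_A$.

(ii) Let $(A_j,s_j)\in N(E)$ with $A_j\to A$ and with Sobolev norms $\|s_j\|=1$. Then $\db_As_j=(\db_A-\db_{A_j})s_j\to0$. Since $\db_A$ is Fredholm, a subsequence of the $s_j$ converges.

(iii) We may assume $\chi\geq2$. The space $N(E)$ retracts onto the subspace $\|s\|=1$, whose fibre over any $A\in C(E)$ is a sphere of dimension at least $\chi-1$. We use the Vietoris--Begle theorem \cite[Theorem 6.9.15]{Sp}: a closed surjection of paracompact Hausdorff spaces, whose fibres have no reduced Alexander--Spanier cohomology in degrees below $m$, induces an isomorphism in degrees below $m$. It applies by (ii). Our spaces are metrizable and locally contractible, so the conclusion holds for singular cohomology. As $C(E)$ is contractible, $\tilde H^i(N(E))=0$ for $i<\chi-1$. Since $N(E)$ is the fibre of $N(E)_{h\G(E)}\to B\G(E)$, the claim follows.
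\end{proof}

\subsection{Stratifying by the zeros}
For $(A,s)\in N(E)$, let $D$ be the divisor of zeros of $s$. It is real, and $s$ generates a holomorphic line subbundle isomorphic to $\cO(D)$. Let $N_n$, $N_{\leq n}$ and $N_{\geq n}$ be the sets of pairs with $\deg D=n$, $\deg D\leq n$ and $\deg D\geq n$.

The bundles $\cO(D)$ and their canonical sections $1_D$ form a smooth family over $\Div_n$, given by the universal divisor in $\Sym^n\Sigma\times\Sigma$. In particular, $\Div_n$ is a finite disjoint union of the open and closed sets
$$\Div_L=\{D\mid\cO(D)\cong L\text{ as smooth real bundles}\},\qquad\deg L=n.$$

\begin{lem}\label{strata}
The set $N_{\geq n}$ is closed, and $N_n$ is a submanifold of codimension $(r-1)n$. The line subbundle generated by $s$ varies continuously along $N_n$. For a line bundle $L$, we have $N(L)_{h\G(L)}\simeq\Div_L$.
\end{lem}

\begin{proof}
Let $\tilde N_n$ be the space of triples $(D,A,u)$, where $D\in\Div_n$, $A\in C(E)$, and $u$ is a nonzero real holomorphic section of $E\otimes\cO(-D)$. The proofs of Lemma \ref{pairs}(i) and (ii) apply with $D$ as an extra compact parameter. Thus $\tilde N_n$ is a manifold, its projection to $C(E)$ is Fredholm of index $n+(\chi-rn)$, and this projection is proper on $\|u\|=1$. Define
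$$m_n:\tilde N_n\to N(E),\qquad(D,A,u)\mapsto(A,1_Du).$$
This map commutes with the projections, so it is Fredholm of index $-(r-1)n$.

The map $m_n$ is proper. Indeed, suppose $m_n(D_j,A_j,u_j)$ converges. Along a subsequence, $D_j\to D$ and $u_j/\|u_j\|\to u$. Since $1_Du\neq0$, the norms $\|u_j\|$ then converge to a positive limit. A real effective divisor of degree at least $n$ contains one of degree $n$ or $n+1$. So $N_{\geq n}$ is the union of the images of $m_n$ and $m_{n+1}$, and is closed.

The preimage under $m_n$ of the open set $N_{\leq n}$ consists of the triples for which $u$ has no zeros, and $m_n$ maps it bijectively onto $N_n$. We claim that $m_n$ is an immersion there. A tangent vector $(\dot D,\alpha,\dot u)$ in the kernel has $\alpha=0$. Near a point of $D$, choose a coordinate and a holomorphic trivialization of $(E,A)$. Write the sections of the family $1_D$ as monic polynomials $f$, so that $\dot D$ is given by a polynomial $\dot f$ with $\deg\dot f<\deg f$. Then $\dot u$ is holomorphic and
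$$\dot fu+f\dot u=0.$$
Since $u$ has no zeros, $f$ divides $\dot f$, and so $\dot f=0$. Hence $\dot D=0$, and then $\dot u=0$.

Over $N_{\leq n}$, the map $m_n$ is therefore a proper injective Fredholm immersion. It is a closed embedding with image $N_n$, of codimension $(r-1)n$. The subbundle generated by $s$ is the image of $u:\cO(D)\to E$, and so varies continuously.

Finally, let $E=L$ be a line bundle of degree $n$. If $n<0$, both $N(L)$ and $\Div_L$ are empty. Otherwise $N(L)=N_n\cong\tilde N_n$. In a triple $(D,A,u)$, the section $u$ is now an arbitrary isomorphism $\cO(D)\to L$, and it determines $A$. So $N(L)$ is a principal $\G(L)$-bundle over $\Div_L$.
\end{proof}

Now let $r\geq2$. By Theorem \ref{class}, every real line bundle $L$ has a complement $E'_L$, unique up to isomorphism, with $E\cong L\oplus E'_L$.

\begin{prop}\label{key}
For $r\geq2$,
$$P_t^{\G(E)}(N(E))=\sum_Lt^{(r-1)\deg L}\,P_t(\Div_L)\,P_t(B\G(E'_L)),$$
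where $L$ runs over the isomorphism classes of smooth real line bundles.
\end{prop}

\begin{proof}
Let $N_L$ be the set of pairs whose section generates a subbundle smoothly isomorphic to $L$. By Lemmas \ref{split} and \ref{strata}, it is open and closed in $N_{\deg L}$. So the nonempty $N_L$, ordered by degree, stratify $N(E)$, with codimensions $(r-1)\deg L$. We check the conditions of Proposition \ref{criterion} for
$$E=L\oplus E'_L,\qquad H=\G(L)\times\G(E'_L),\qquad Z=N(L)\times C(E'_L).$$

The section $s$ generates the summand $L$ exactly when $A$ preserves $L$ and $s$ lies in $L$. These pairs form the space $Z\times W$. So Lemma \ref{split} gives condition (i), and Lemma \ref{strata} gives
$$Z_{hH}\simeq\Div_L\times B\G(E'_L).$$

For (ii), take the central involution $\epsilon=(1,-1)\in H$. It fixes $(A,s)\in N(E)$ exactly when $A$ is block diagonal and $s$ lies in $L$. Its fixed set is therefore $Z$, which is contained in $N_L$. At a point of $Z$, the $+1$ eigenspace of $\epsilon$ on the tangent space of $N(E)$ is the tangent space of the fixed set, so it is tangent to $N_L$. Hence $\epsilon$ acts as $-1$ on the normal space of $N_L$.
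\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Lemma \ref{rankone} is the case $r=1$. Let $r\geq2$, and assume the result for all real bundles of rank $r-1$. By Proposition \ref{key} and \eqref{Qrec},
$$P_t^{\G(E)}(N(E))=\zeta(t^{r-1})\,Q_{r-1}=Q_r$$
for every real bundle $E$ of rank $r$. By Lemma \ref{pairs}(iii), $P_t(B\G(E))$ agrees with $Q_r$ in degrees below $\chi-1$. Tensoring $E$ with $\cO(m(p+\sigma p))$, for a point $p\in\Sigma$, leaves $\G(E)$ unchanged and increases $\chi$ by $2mr$. So the two series agree in all degrees.
\end{proof}

\section{Betti numbers of moduli spaces}\label{smod}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Suppose first that $E$ is quaternionic. If $r$ were even, $d$ would be even by Theorem \ref{class}. So $r$ is odd and $\det E$ is a quaternionic line bundle. Give it a compatible holomorphic structure. Tensoring with it identifies $C_{ss}(E)$ and $\G(E)$ with the corresponding objects for the real bundle $E\otimes\det E$. That bundle has degree $d+rd$, which is prime to $r$. We may therefore assume that $E$ is real.

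Since $\gcd(r,d)=1$, semistable bundles are stable, and every stabilizer in $\G(E)$ is the group $\R^*$ of real scalars. The usual local slices at stable bundles can be chosen $\tau$-invariant, and they make $C_{ss}(E)\to M(E)$ a principal $\G(E)/\R^*$-bundle. Hence there is a fibre bundle
$$B\R^*\to C_{ss}(E)_{h\G(E)}\to M(E),\qquad H^*(B\R^*)=\Z/2[x].$$
By the Leray--Hirsch theorem, it suffices to find a class in $H^1_{\G(E)}(C_{ss}(E))$ that restricts to $x$ on each fibre.

If $r$ is odd, compose $\det:\G(E)\to\G_1$ with the projection $\G_1\to\{\pm1\}$ given by Lemma \ref{rankone}. This character sends $-1$ to $-1$, so it defines such a class.

If $r$ is even, then $d$ is odd. Tensoring with a real line bundle preserves this, so we may assume $d/r>2g-2$. Then $H^1(\Sigma,E)=0$ for every semistable structure. The spaces $H^0(\Sigma,E)^\tau$ form an equivariant vector bundle over $C_{ss}(E)$ of odd rank $\chi$, on which $-1$ acts as $-1$. Its first Stiefel--Whitney class restricts to $\chi x=x$.
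\end{proof}

For example, let $E$ be real of rank $2$ and odd degree, which forces $a\geq1$. For each $i\geq0$ there are $2^{a-1}$ unstable types of codimension $g+2i$. Theorem \ref{main} gives
\begin{align*}
P_t(M(E))&=(1-t)\Big(Q_2-\frac{2^{a-1}t^g}{1-t^2}\,Q_1^2\Big)\\
&=\frac{(1+t)^{g+a-1}(1+t^2)^{a-1}(1+t^3)^{g+1-a}-2^{a-1}t^g(1+t)^{2g}}{(1-t)(1-t^2)},
\end{align*}
in agreement with \cite[\S7]{B14}.

\end{document}
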